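# Sharp Conditions for Relative Zeta Functions, Determinants and Torsion on Open Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ have bounded geometry and let $g'$ be quasi-isometric to $g$. We prove that the heat operators on forms differ by a trace class operator if and only if $g'-g\in\ell^1(L^2)$. If in addition $g'-g\in H^s$, $s>n/2$, then relative determinants and torsion exist without any spectral assumption, and the torsion is given by Fredholm determinants on reduced $L^2$-cohomology. The bound $s>n/2$ is sharp for the continuation of the $\zeta$-function. The sufficient conditions extend to generalized Dirac operators, for which a spectral assumption remains necessary.

## 1. Introduction

Heat operators on an open manifold rarely have a trace, so spectral invariants have to be attached to pairs of operators. Eichhorn [10] did this for generalized Dirac operators $D,D'$ on $M^n$. He assumed that both structures have bounded geometry of order $k\ge r>n+2$ and that $r$ derivatives of their difference are integrable. He proved that
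$$e^{-tD'^2}-e^{-tD^2},\qquad D'e^{-tD'^2}-De^{-tD^2}\tag{1.1}$$
are of trace class. Assuming also $\inf\sigma_e(D^2)>0$, he defined relative $\zeta$-functions, determinants and torsion.

His later work [11] admits compact changes of topology, but keeps the high order Sobolev conditions and a spectral gap. Müller's general theory [17] assumes expansions of the relative heat trace at $t=0$ and $t=\infty$. For the scalar Laplacian, Müller and Salomonsen [18] removed the lower bound on the injectivity radius, assuming curvature bounds for both metrics and decay of two derivatives of $g'-g$. Aldana [1] treated determinants on surfaces with cusps. The criteria of [12], [4], [3] involve the curvature of both metrics. They concern operators with heat factors on both sides, which suffice for scattering theory, rather than (1.1).

We determine which hypotheses are needed. Put
$$[w]=\sum_\nu\Big(\frac1{\operatorname{vol}B_\nu}\int_{B_\nu}|w|^2\Big)^{1/2},$$
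where $B_\nu=B_1(x_\nu)$ and $\{x_\nu\}$ is a maximal $1$-separated set. This is the $\ell^1(L^2)$-norm of Birman and Solomyak (see [22, Ch. 4]).

* For $D=d+\delta$, the operators (1.1) are of trace class if $[g'-g]<\infty$ and the Weitzenböck endomorphism of $g$ is bounded below. We assume nothing about injectivity radii, derivatives of $g'-g$, or the curvature of $g'$. If $g$ has bounded geometry, $[g'-g]<\infty$ is also **necessary** (Theorems 5.1, 5.3). Theorem 4.1 gives sufficiency for Clifford bundles.
* The relative heat trace has an expansion with remainder $O(t^{s-n/2})$ if, in addition, the metrics differ in $H^s$ and the connections in $H^{s-1}$, $s>n/2$ (Theorem 6.1). Only the reference structure needs bounded geometry, and order $n+1$ suffices. For $s=n/2$ the continuation of the $\zeta$-function to $0$ can fail (Proposition 7.4).
* For the Laplace operators on forms, determinants and torsion exist **without a spectral gap**, and we compute the torsion (Theorem 7.2). For Clifford connections the gap assumption cannot be omitted (Proposition 7.5).

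Sections 2 and 3 contain notation and heat kernel estimates. Sections 4 and 5 treat the trace class property and section 6 the expansion. Section 7 contains the applications and the two counterexamples.

## 2. Clifford bundles and Sobolev norms

Throughout, $n\ge2$, $g$ is complete, and all data are smooth. Only the stated bounds are assumed. Let $(g,h,\nabla,c)$ and $(g',h',\nabla',c')$ be Clifford structures on one complex vector bundle $E\to M$. Here $h$ is the fibre metric and $c:T^*M\otimes E\to E$ is Clifford multiplication. We always assume that $g,g'$ are quasi-isometric, and likewise $h,h'$. The two $L^2$-spaces then coincide, and
$$(u,v)'=(Au,v)$$
for a bundle endomorphism $A$ with $A$ and $A^{-1}$ bounded.

The operators $D=c\circ\nabla$ and $D'=c'\circ\nabla'$ are essentially self-adjoint for their respective scalar products and have finite propagation speed [8]. We have $D^2=\nabla^*\nabla+\mathcal R$. We distinguish two cases.

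* **(C)** General Clifford structures. We set $w=|g'-g|+|h'-h|+|c'-c|+|\nabla'-\nabla|$.
* **(H)** $E=\Lambda^*T^*M\otimes\mathbf C$, $D=d+\delta$, $D'=d+\delta'$, $\Delta=D^2$. We set $w=|g'-g|$.

In both cases $|A-1|\le Cw$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and
$$P_\Lambda=1_{[-\Lambda,\Lambda]}(D),\qquad \langle x\rangle=(1+x^2)^{1/2},\qquad p_N(f)=\sup_x\,\langle x\rangle^{N+2}(|f|+|f'|+|f''|).$$

As in [10], $(I)$ means that the injectivity radius is positive. $(B_k)$ means that the curvatures of $M$ and $E$ are bounded together with $k$ covariant derivatives. These conditions always refer to the unprimed structure.

Under $(I)$ and $(B_k)$, $k\ge2$, fix a small $r_0$, a uniformly locally finite cover by $r_0$-balls, and a subordinate partition of unity $\chi_\nu$. On the concentric $4r_0$-balls $U_\nu$ use normal coordinates and radially parallel frames. There
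$$D=\sum_{i=1}^n c_i\partial_i+c_0,\qquad (u,u)=\int\langle bu,u\rangle\,dx.\tag{2.1}$$
Uniformly in $\nu$, the functions $b,c_1,\dots,c_n,\chi_\nu$ are bounded in $C^k$ and $c_0$ is bounded in $C^{k-1}$ [9]. For tensors we put $\|u\|_{H^s}^2=\sum_\nu\|u\|_{H^s(U_\nu)}^2$. For any uniformly locally finite cover by balls of a fixed radius, $[w]$ is equivalent to the sum of the $L^2$-norms of $w$ over these balls.

## 3. Heat kernel estimates

Assume that $\mathrm{Ric}$ and $\mathcal R$ are bounded below. Let $W(t,x,y)$ be the kernel of $e^{-tD^2}$ and $V(x)=\operatorname{vol}B_1(x)$. By semigroup domination [14], $|W|$ is at most $e^{Ct}$ times the scalar heat kernel. The Li–Yau estimate [16] and volume comparison therefore give
$$|W(t,x,y)|\le Ct^{-n/2}V(x)^{-1/2}V(y)^{-1/2}e^{-d(x,y)^2/5},\qquad 0<t\le1.\tag{3.1}$$
Volume comparison also gives a $\mu>0$ with
$$\sup_x\int e^{-\mu d(x,y)}V(y)^{-1}dy<\infty.\tag{3.2}$$

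Under $(B_0)$ we have the interior estimate
$$|\nabla u|(x)\le C\sup_{B_1(x)}(|u|+|D^2u|).\tag{3.3}$$
To see that no injectivity radius enters, pull back by $\exp_x$. On a ball of fixed size there are then harmonic coordinates with a $C^{1,\alpha}$-bounded metric [15], and a gauge with a $W^{1,p}$-bounded connection form, $p>n$ [24]. The interior $W^{2,p}$-estimate for $\nabla^*\nabla$ gives (3.3).

**Lemma 3.1.** *If $\mathrm{Ric}$ and $\mathcal R$ are bounded below, then $\|wP_\Lambda\|_1\le C\Lambda^{2n}[w]$ for $\Lambda\ge1$. Under $(B_0)$, also $\|w\nabla P_\Lambda\|_1\le C\Lambda^{2n+2}[w]$.*

**Proof.** As in [10], we factor through a weight. Put $t=\Lambda^{-2}$ and $G_\nu=e^{-\mu d(\cdot,x_\nu)}e^{tD^2}P_\Lambda$. By (3.1) and (3.2),
$$\|G_\nu\|_2\le e^2\|e^{-\mu d(\cdot,x_\nu)}e^{-tD^2}\|_2\le C\Lambda^n.$$
Write $P_\Lambda=e^{-tD^2}e^{\mu d(\cdot,x_\nu)}G_\nu$. The Cauchy–Schwarz inequality gives
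$$\sup_{B_2(x_\nu)}|P_\Lambda u|\le C\Lambda^nV(x_\nu)^{-1/2}\|G_\nu u\|.$$
Thus $1_{B_\nu}P_\Lambda=T_\nu G_\nu$, where $T_\nu:L^2\to L^\infty(B_\nu)$ has norm at most $C\Lambda^nV(x_\nu)^{-1/2}$. Consequently
$$\|wT_\nu\|_2\le C\Lambda^nV(x_\nu)^{-1/2}\|w\|_{L^2(B_\nu)}.$$
Multiplying the two Hilbert–Schmidt norms and summing over $\nu$ proves the first claim. By (3.3), the same argument applies to $\nabla P_\Lambda$, with $G_\nu$ replaced by the pair $(G_\nu,G_\nu D^2)$. $\Box$

## 4. Trace class property under variation of the Clifford structure

**Theorem 4.1.** *In case (C), assume $(B_0)$, $[w]<\infty$, and that $D$ and $D'$ have equivalent graph norms on $C_c^\infty$. Then*
$$\|f(D')-f(D)\|_1\le C[w]\,p_{2n+2}(f).$$
*In particular the operators (1.1) are of trace class, with trace norms locally bounded in $t>0$.*

**Remark.** The graph norms are equivalent if $\nabla'-\nabla$ is bounded and either $(g',h',c')=(g,h,c)$ or $\mathcal R'$ is bounded below. This follows from the Weitzenböck formula. Hence the hypotheses of Theorems 5.1, 5.3, 6.1 and 6.8 of [10] imply ours.

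The following lemma needs trace estimates for only one of the two operators. It uses Birman's idea of subordinate operators (see [21, §XI.3]).

**Lemma 4.2.** *Let $D$ be self-adjoint in a Hilbert space, and let $D'$ be self-adjoint for $(A\cdot,\cdot)$, where $K^{-1}\le A\le K$. Suppose that they have the same domain, that $\|Du\|\le K(\|D'u\|+\|u\|)$, and that*
$$\|(A-1)P_\Lambda\|_1+\|(D'-D)P_\Lambda\|_1\le\eta\Lambda^N\qquad(\Lambda\ge1).$$
*Then $\|f(D')-f(D)\|_1\le C(K,N)\,\eta\,p_N(f)$.*

**Proof.** Let $f$ be real. Put $P=P_\Lambda$, $Q=1-P$ and $|f|_*=\int(1+|\tau|)|\hat f(\tau)|\,d\tau$. Duhamel's formula
$$(e^{i\tau D'}-e^{i\tau D})P=i\int_0^\tau e^{i(\tau-\sigma)D'}(D'-D)Pe^{i\sigma D}d\sigma$$
gives
$$\|(f(D')-f(D))P\|_1\le C\eta\Lambda^N|f|_*.\tag{4.1}$$
Since $f(D')^*=Af(D')A^{-1}$, the adjoint of $P(f(D')-f(D))$ is
$$Af(D')(A^{-1}-1)P+A(f(D')-f(D))P+(A-1)Pf(D).$$
So $P(f(D')-f(D))$ satisfies the bound (4.1) too.

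Now suppose $\operatorname{supp}f\subset[-\lambda,\lambda]$, $\lambda\ge1$. Let $\varphi=\varphi_0(\cdot/\lambda)$, where $\varphi_0\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Then $|\varphi|_*\le C$ and
$$\|Q\varphi(D')\|\le\Lambda^{-1}\|D\varphi(D')\|\le C\lambda/\Lambda.$$
Choose $\Lambda=C'\lambda\ge2\lambda$ so that this is at most $1/2$. We have $f=\varphi f$ and $Q\varphi(D)=0$. Therefore
$$(1-Q\varphi(D'))\,Qf(D')=Q(\varphi(D')-\varphi(D))Pf(D').$$
The first factor on the left has an inverse of norm at most $2$. By (4.1), $\|Qf(D')\|_1\le C\eta\Lambda^N|f|_*$. Since $Qf(D)=0$, we obtain
$$\|f(D')-f(D)\|_1\le C\eta\lambda^N|f|_*.$$

For general $f$, use a dyadic decomposition $f=\sum_{j\ge0}f_j$. The bounds sum because $|f_j|_*\le C\|f_j\|_{H^2}\le C2^{-j(N+3/2)}p_N(f)$. $\Box$

**Proof of 4.1.** The domains agree by essential self-adjointness. Moreover,
$$D'-D=(c'-c)\circ\nabla+c'\circ(\nabla'-\nabla),$$
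and $c'$ is bounded. Apply 3.1 and 4.2. $\Box$

## 5. Trace class property under variation of the metric

In case (H) we can drop both the derivative of $g'$ and the condition on the domains.

**Theorem 5.1.** *In case (H), assume that $\mathcal R$ is bounded below and $[g'-g]<\infty$. Then*
$$\|f(D')-f(D)\|_1\le C[g'-g]\,p_{2n+1}(f).$$
*The constant depends on $g'$ only through the quasi-isometry constant.*

Since $\mathcal R=\mathrm{Ric}$ on $1$-forms, this follows from 3.1 and the next statement, which involves no curvature.

**Proposition 5.2.** *In case (H), suppose $\|wP_\Lambda\|_1\le\eta\Lambda^N$ for $\Lambda\ge1$. Then $\|f(D')-f(D)\|_1\le C\eta\,p_{N+1}(f)$, where $C$ depends only on $n$, $N$ and the quasi-isometry constant.*

**Proof.** We turn $D'$ into a multiplicative perturbation of $D$, in the spirit of [2]. The closed operator $d$ is the same for both metrics, and $\delta'=A^{-1}\delta A$. By completeness, $\operatorname{dom}D=\operatorname{dom}d\cap\operatorname{dom}\delta$, and likewise for $D'$.

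Let $\Pi$ be the $g$-orthogonal projection onto $\ker d$. It commutes with $\Delta$. Set
$$U=1+\Pi(A-1),\qquad S=\Pi A\Pi+\Pi^\perp A^{-1}\Pi^\perp.$$
The operator $U$ is triangular with diagonal entries $\Pi A\Pi$ and $1$, hence invertible. The operator $S$ is positive and invertible. From $d\Pi=0$ and $\delta\Pi^\perp=0$ we get $dU=d$ and $\delta U=\delta A$, including domains. Thus $U\operatorname{dom}D'=\operatorname{dom}D$ and
$$UD'u=\Pi A\,du+\Pi^\perp A^{-1}\delta Au=SDUu.$$

The operator $SD$ is self-adjoint for $(S^{-1}\cdot,\cdot)$, and
$$(S-1)P_\Lambda=\Pi(A-1)P_\Lambda\Pi+\Pi^\perp(A^{-1}-1)P_\Lambda\Pi^\perp$$
has trace norm at most $C\eta\Lambda^N$. So 4.2 applies to $D$ and $SD$, with exponent $N+1$. Finally,
$$f(D')-f(D)=U^{-1}(f(SD)-f(D))U+U^{-1}[f(D),\Pi(A-1)].$$
Both terms of the commutator obey the required bound, because $\|(A-1)\langle D\rangle^{-N-1}\|_1\le C\eta$ and $\Pi$ commutes with $\langle D\rangle$. $\Box$

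We now prove the converse.

**Theorem 5.3.** *In case (H), assume $(I)$ and $(B_2)$. The following are equivalent.*

**a.** $[g'-g]<\infty$.

**b.** *$f(D')-f(D)$ is of trace class for every Schwartz function $f$.*

**c.** *For one $t>0$, $e^{-t\Delta'}-e^{-t\Delta}$ is of trace class on functions and on $1$-forms.*

**Proof.** Only c $\Rightarrow$ a remains. We work in degrees $0$ and $1$, where we denote $A$ by $\rho$ and $A_1$. Here $\rho$ is the ratio of the volume densities, and $A_1=\rho\,g'^{-1}$ in a $g$-orthonormal frame. So $|A_1-\rho|$ is comparable to $|g'-g|$.

**1.** We claim that $W(x,y)=W(t,x,y)$ is uniformly Lipschitz and $C^{-1}\le W(x,x)\le C$. By (3.1), the heat operators map $L^2$ boundedly to $L^\infty$. Hence $W$ and $\Delta_xW$ are bounded, and (3.3) gives the Lipschitz bound.

For the lower bound, extend a unit vector $\xi\in E_x$ to a section $u$ with $\|u\|+\sup|\Delta u|\le C$. Domination gives $|e^{-\tau\Delta}u-u|\le C\tau$. Hence $\langle W(2\tau,x,x)\xi,\xi\rangle\ge C^{-1}$ for a fixed small $\tau<t/2$. The function $\tau\mapsto\langle W(\tau,x,x)\xi,\xi\rangle$ is log-convex. With the upper bound at time $\tau$, this gives the lower bound at time $t$.

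**2.** Take a uniformly locally finite cover by balls $O_\nu$ of small radius $r$, with radially parallel frames. Since $Ae^{-t\Delta'}$ is self-adjoint, c implies that $T=[A,e^{-t\Delta}]$ is of trace class. Decomposition into rank one operators shows that $\sum_\nu\|1_{O_\nu}T1_{O_\nu}\|_2<\infty$. So there are points $y_\nu\in O_\nu$ for which
$$\epsilon_\nu=\|A(\cdot)W(\cdot,y_\nu)-W(\cdot,y_\nu)A(y_\nu)\|_{L^2(O_\nu)}$$
is summable. Put $\rho_\nu=\rho(y_\nu)$ and, in degree $1$,
$$M_\nu=W(y_\nu,y_\nu)\,(A_1(y_\nu)-\rho_\nu)\,W(y_\nu,y_\nu)^{-1}.$$
By step 1, $W(x,y_\nu)$ is invertible on $O_\nu$, and there
$$A_1-\rho_\nu=M_\nu+O(r|M_\nu|)+e_\nu,\qquad \|e_\nu\|_{L^2(O_\nu)}+\|\rho-\rho_\nu\|_{L^2(O_\nu)}\le C\epsilon_\nu.\tag{5.1}$$
It remains to show $\sum|M_\nu|<\infty$.

**3.** The matrix $M_\nu$ is real and uniformly similar to a symmetric matrix. It therefore has a real unit eigenvector $\xi_\nu$ whose eigenvalue has modulus at least $C^{-1}|M_\nu|$. Fix a bump function $\psi$ on the unit ball. In normal coordinates on $O_\nu$, let $\varphi_\nu$ be the multiple of $\psi(x/r)\sin(r^{-2}\xi_\nu\cdot x)$ with $\|d\varphi_\nu\|=1$. Up to an $L^2$-error $O(r)$, the form $d\varphi_\nu$ is a function times $\xi_\nu$.

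Put $u_\nu=P_\Lambda\varphi_\nu$. Then $\|du_\nu-d\varphi_\nu\|\le\Lambda^{-1}\|\Delta\varphi_\nu\|\le C_r/\Lambda$. Fix first $r$ small and then $\Lambda$ large. From (5.1) we obtain
$$|M_\nu|\le C\,|((A_1-\rho_\nu)du_\nu,d\varphi_\nu)|+C\epsilon_\nu.\tag{5.2}$$

**4.** Choose $f\in C_c^\infty(\mathbf R)$ equal to $1$ on $[0,\Lambda^2]$. The operators
$$T_0=f(\Delta')-f(\Delta),\qquad T_1=\Delta'f(\Delta')-\Delta f(\Delta)$$
have the form $F(e^{-t\Delta'})-F(e^{-t\Delta})$ with $F\in C_c^\infty$. By c and Duhamel's formula they are of trace class.

The function $u_\nu'=f(\Delta')u_\nu$ satisfies $du_\nu'=du_\nu+T_0du_\nu$ and $\Delta'u_\nu'=\Delta u_\nu+T_1u_\nu$. Green's formula for $g'$ and for $g$ gives
$$((A_1-\rho_\nu)du_\nu,d\varphi_\nu)=((\rho-\rho_\nu)\Delta u_\nu,\varphi_\nu)+(\rho T_1P_\Lambda\varphi_\nu,\varphi_\nu)-(A_1T_0P_\Lambda d\varphi_\nu,d\varphi_\nu).$$
The first term on the right is $O(\epsilon_\nu)$. The other two are absolutely summable, since the operators are of trace class and the $O_\nu$ have bounded overlap. Now (5.2) finishes the proof. $\Box$

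**Example.** Integrability of $g'-g$ is not sufficient. On $\mathbf R^n$, take widely separated bumps of height $1$ and radii $j^{-2/n}$.

## 6. Expansion of the relative heat trace

Put $\Theta(t)=\operatorname{tr}(e^{-tD'^2}-e^{-tD^2})$. In case (H), let $\Theta_q$ be the same trace on $q$-forms. Set
$$\mathcal N=[w]+\|g'-g\|_{H^s}^2+\|h'-h\|_{H^s}^2+\|c'-c\|_{H^s}^2+\|\nabla'-\nabla\|_{H^{s-1}}^2$$
in case (C), and $\mathcal N=[g'-g]+\|g'-g\|_{H^s}^2$ in case (H).

**Theorem 6.1.** *Assume $(I)$, $(B_k)$, $n<2s<k$, $2s\notin\mathbf Z$ and $\mathcal N<\infty$. Then there are numbers $a_l$ with $|a_l|\le C\mathcal N$ such that*
$$\Big|\Theta(t)-\sum_{0\le l<s}a_lt^{l-n/2}\Big|\le C\mathcal N\,t^{s-n/2},\qquad0<t\le1.$$
*In case (H) the same holds for each $\Theta_q$. The constant depends on the primed structure only through the quasi-isometry constants and an upper bound for $\mathcal N$.*

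**Remarks. 1.** By Sobolev embedding, the hypotheses of [10] imply these for $n+2<2s<n+3$.

**2.** $M$ may be closed. By the min–max principle, the estimate for the scalar Laplacian then passes to all metrics of class $H^s$. An expansion for metrics of low regularity is asked for in [19, Question 6.5]. For potentials, the link between heat traces and Sobolev regularity is due to Smith and Zworski [23].

We first prove a lemma on nonlinear local functionals. Fix $n/2<\sigma<s$, a ball $\Omega\subset\mathbf R^n$ about $0$, and a finite-dimensional real vector space $Y$. Put $X=H^\sigma(\Omega,Y)$ and $\mathbf T=\mathbf R^n/2\pi\mathbf Z^n$. For $u:\mathbf T\to Y$ and $0\le\varepsilon\le1$, define $u^\varepsilon:\mathbf T\to X$ by
$$u^\varepsilon(x)(y)=u(x+\varepsilon y).$$
For some $\gamma>0$ we have
$$\|u^\varepsilon\|_{L^2(\mathbf T,X)}^2\le C\sum_\xi(1+\varepsilon|\xi|)^{2\sigma}|\hat u(\xi)|^2,\tag{6.1}$$
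$$\sup_x\|u^\varepsilon(x)-u(x)\|_X\le C\varepsilon^\gamma\|u\|_{H^\sigma}.\tag{6.2}$$
The first estimate follows from Parseval's identity. For the second, take $\gamma<\min(1,\sigma-n/2)$. The frequencies $|\xi|\le1/\varepsilon$ contribute at most $C\sum(\varepsilon|\xi|)^\gamma|\hat u(\xi)|$. By scaling, the others contribute at most $C\varepsilon^{\sigma-n/2}\|u\|_{H^\sigma}$.

**Lemma 6.2.** *Let $\phi:X\times[0,1]\to\mathbf C$ be smooth, with derivatives of order at most $4s+4$ bounded by $1$. Put $J(u)(\varepsilon)=\int_{\mathbf T}\phi(u^\varepsilon(x),\varepsilon)\,dx$. Suppose $\|a\|_{H^{2s}},\|v\|_{H^s}\le K$, and let $\eta=\|v\|_{L^2}+\|v\|_{H^s}^2$. Then there are numbers $\gamma_l$ with $|\gamma_l|\le C\eta$ and*
$$\Big|J(a+v)(\varepsilon)-J(a)(\varepsilon)-\sum_{0\le l<2s}\gamma_l\varepsilon^l\Big|\le C\eta\,\varepsilon^{2s}.$$

**Proof.** Let $a_j,v_j$ be the Fourier truncations to $|\xi|\le2^j$, and put $G_j=J(a_j+v_j)-J(a_j)$. By (6.2), $G_j\to J(a+v)-J(a)$. Put $L=\lceil2s\rceil$ and $\lambda=1+2^j\varepsilon$. We claim that
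$$|\partial_\varepsilon^l(G_{j+1}-G_j)|\le C\eta\,2^{j(l-2s)}\lambda^{2\sigma},\qquad0\le l\le L.\tag{6.3}$$
Write $G_{j+1}-G_j=I_1+I_2$, where
$$I_1=J(a_{j+1}+v_j)-J(a_{j+1})-J(a_j+v_j)+J(a_j),$$
$$I_2=J(a_{j+1}+v_{j+1})-J(a_{j+1}+v_j).$$
Below, $u$ denotes an intermediate point in the integral form of the mean value theorem. It has frequencies at most $2^{j+1}$, and $\sup_x\|u^\varepsilon(x)\|_X\le C$ by (6.2).

The term $I_1$ is an average of integrals $\int\phi''(u^\varepsilon)[(a_{j+1}-a_j)^\varepsilon,v_j^\varepsilon]\,dx$. By (6.1),
$$|I_1|\le C\lambda^{2\sigma}2^{-2js}\|v\|_{L^2}.$$

The term $I_2$ is an average of integrals $\int\phi'(u^\varepsilon)[e^\varepsilon]\,dx$ with $e=v_{j+1}-v_j$. Let $m=\lceil s\rceil$ and write $e=(\sum\partial_i^2)^m\tilde e$, with $\|\tilde e\|_{L^2}\le2^{-2jm}\|e\|_{L^2}$. Integration by parts in $x$ yields a finite sum of terms
$$\int\phi^{(i+1)}(u^\varepsilon)[\tilde e^\varepsilon,\partial^{\alpha_1}u^\varepsilon,\dots,\partial^{\alpha_i}u^\varepsilon]\,dx,\qquad|\alpha_\mu|\ge1,\quad\sum_\mu|\alpha_\mu|=2m.\tag{6.4}$$
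The Gagliardo–Nirenberg inequality gives
$$\prod_\mu\|\partial^{\alpha_\mu}u^\varepsilon\|_{L^{4m/|\alpha_\mu|}(\mathbf T,X)}\le C\|u^\varepsilon\|_{L^\infty(\mathbf T,X)}^{i-1}\|u^\varepsilon\|_{H^{2m}(\mathbf T,X)}.$$
(Its proof by integration by parts [13, §12] applies to Hilbert space valued functions.) Hölder's inequality and (6.1) now bound (6.4) by
$$C\lambda^{2\sigma}2^{-2jm}\|e\|_{L^2}\|u\|_{H^{2m}}\le C\lambda^{2\sigma}\|e\|_{L^2}\big(2^{-2js}\|a\|_{H^{2s}}+2^{-js}\|v\|_{H^s}\big).$$
Since $\|e\|_{L^2}\le\min(\|v\|_{L^2},2^{-js}\|v\|_{H^s})$, this proves (6.3) for $l=0$.

For $l>0$, differentiate the integrals for $I_1$ and the integrals (6.4). We have $\partial_\varepsilon u^\varepsilon=\sum y_i\partial_{x_i}u^\varepsilon$, and multiplication by $y_i$ is bounded on $X$. By Bernstein's inequality in $L^p(\mathbf T,X)$, differentiating an argument costs a factor $C2^j$. Differentiating the base point adds an argument of supremum norm at most $C2^j$. The explicit dependence of $\phi$ on $\varepsilon$ costs nothing. This proves (6.3). Similarly $|\partial_\varepsilon^lG_0|\le C\|v\|_{L^2}$.

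By (6.3), the Taylor coefficients at $0$ of order $l<2s$ are summable over $j$. Let $\gamma_l$ be their sums, including $G_0$. Use Taylor's theorem when $2^j\varepsilon\le1$, and otherwise estimate the function and its Taylor polynomial separately. The total error is at most
$$C\eta\sum_{2^j\varepsilon\le1}2^{-2js}(2^j\varepsilon)^L+C\eta\sum_{2^j\varepsilon>1}2^{-2js}(2^j\varepsilon)^{\max(2\sigma,L-1)}.$$
This is at most $C\eta\varepsilon^{2s}$, because $\max(2\sigma,L-1)<2s<L$. $\Box$

**Proof of 6.1.** In case (C), the coefficients $c_i'$, $i\ge1$, are uniformly elliptic and uniformly Hölder continuous. The coefficient $c_0'$ is bounded in $L^p(U_\nu)$ for some $p>n$. Freezing coefficients shows that the graph norm of $D'$ is equivalent to the $H^1$-norm, so 4.1 applies. In case (H), 5.1 applies.

**1. The coefficients.** Regard a chart $U_\nu$ as a subset of $\mathbf T$. Let $\kappa$ be a cutoff supported in $|x|<3r_0$ and equal to $1$ for $|x|\le2r_0$. Put $\beta_0=(1-\sum\partial_i^2)^{-1}(\kappa c_0)$ and $\beta_i=-\partial_i\beta_0$, so that $\kappa c_0=\beta_0+\sum\partial_i\beta_i$. Collect the data in
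$$a=(\kappa b,\kappa c_1,\dots,\kappa c_n,\beta_0,\dots,\beta_n,\chi_\nu):\mathbf T\to Y.$$
Define $a'$ from $D'$ in the same chart and frame, and put $v_\nu=a'-a$. Then $\|a\|_{H^{2s}}\le C$ and
$$\sum_\nu\big(\|v_\nu\|_{L^2}+\|v_\nu\|_{H^s}^2\big)\le C\mathcal N.\tag{6.5}$$
In case (C) this holds because $H^s$ is an algebra, is stable under smooth functions, and acts on $H^{s-1}$.

In case (H) we must also bound $\|\kappa(c_0'-c_0)\|_{H^{-1}}$. With smooth dependence on $g'$,
$$c_0'-c_0=Z(x,g')\,\partial(g'-g)+Z_0(x,g')(g'-g).$$
Write $Z(x,g')=Z(x,g)+O(|g'-g|)$. The norm in question is then at most
$$C\big(\|g'-g\|_{L^2(U_\nu)}+\|g'-g\|_{L^\infty(U_\nu)}\|g'-g\|_{H^1(U_\nu)}\big),$$
which gives (6.5).

**2. A local functional.** Let $f$ be even with $\hat f\in C_c^\infty[-1,1]$. Choose $R$ so that $R-2$ bounds the coordinate propagation speeds of $D$ and $D'$. Let $\Omega=\{|y|<R+1\}$, contained in a fixed flat torus $\mathbf T_1$. Choose $\kappa_1\in C_c^\infty(\Omega)$ equal to $1$ for $|y|\le R$, and $\psi\in C_c^\infty(\{|y|<1\})$ with $\int\psi=1$.

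For $\mathbf a\in X$, the function $\mathbf a(0)+\kappa_1(\mathbf a-\mathbf a(0))$ lives on $\mathbf T_1$. Denote its components by $\tilde b,\tilde c_i,\tilde\beta_i,\tilde\chi$, and set
$$\mathcal D=\sum\tilde c_i\partial_i+\varepsilon\tilde\beta_0+\sum(\partial_i\tilde\beta_i):H^1(\mathbf T_1)\to L^2(\mathbf T_1).$$
This operator is bounded and depends smoothly on $(\mathbf a,\varepsilon)$, since $H^{\sigma-1}\subset L^p$ for some $p>n$.

The values of all $a,a'$ on $|x|\le2r_0$ lie in one compact set $\mathcal C\subset Y$ on which $b$ is positive and $\sum c_i\xi_i$ is invertible for $\xi\ne0$. For $\mathbf a$ in a small $X$-neighbourhood of $\mathcal C$, the form
$$\int\langle\tilde b\,\mathcal Du,\mathcal Du\rangle+\langle\tilde bu,u\rangle$$
is therefore uniformly coercive on $H^1$. Let $\mathcal A:H^1\to H^{-1}$ be its operator, and let $\mathcal L=\mathcal D^*\mathcal D$ in $L^2(\tilde b)$. Then
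$$\mathcal G=\tilde b^{1/2}\mathcal A^{-1}\tilde b^{1/2}=\tilde b^{1/2}(1+\mathcal L)^{-1}\tilde b^{-1/2}$$
is self-adjoint in $L^2$. The embedding $H^1\subset L^2$ lies in the Schatten class $S_{2n}$. So $\mathcal G$ is a smooth $S_n$-valued function of $(\mathbf a,\varepsilon)$ with bounded derivatives.

Write $f(x)=\langle x\rangle^{-2n}F(\langle x\rangle^{-2})$ with $F\in C_c^\infty(\mathbf R)$. Each $C^m$-norm of $F$ can be bounded by a Schwartz seminorm of $f$. By Fourier inversion and Duhamel's formula, $F(\mathcal G)$ is smooth in operator norm. Define
$$\phi(\mathbf a,\varepsilon)=\vartheta_1(\mathbf a(0))\,\vartheta_2(\|\mathbf a-\mathbf a(0)\|_X^2)\,\operatorname{tr}\big(\psi\tilde\chi\,\mathcal G^nF(\mathcal G)\big).$$
Here the product of the cutoffs $\vartheta_1,\vartheta_2$ equals $1$ near $\mathcal C$ and is supported in the above neighbourhood. Then $\phi$ is smooth on $X\times[0,1]$. Its derivatives of order at most $4s+4$ are bounded by a Schwartz seminorm $p(f)$. To treat $\Theta_q$, insert the constant projection onto $q$-forms in the trace.

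**3. Localization.** There is an $\varepsilon_0>0$, independent of $\nu$, such that
$$\varepsilon^n\operatorname{tr}(\chi_\nu f(\varepsilon D))=J(a)(\varepsilon),\qquad0<\varepsilon\le\varepsilon_0,\tag{6.6}$$
and likewise for $D'$ and $a'$. Indeed, the left side equals
$$\int\operatorname{tr}\big(\psi((\cdot-x)/\varepsilon)\,\chi_\nu f(\varepsilon D)\big)\,dx.$$
Only $|x|\le r_0+\varepsilon$ contributes to either side. For such $x$ and small $\varepsilon$, the cutoffs in $\phi$ equal $1$ at $\mathbf a=a^\varepsilon(x)$, by (6.2). In the variable $y$ we have $\mathcal D=\varepsilon D$ and $\mathcal L=\varepsilon^2D^2$ on $|y|<R$.

We now use finite propagation speed as in [7]. For smooth $u$ supported in $|y|<1$ and $|\tau|\le1$, the section $\cos(\tau\varepsilon D)u$ is supported in $|y|<R$. It therefore solves the wave equation of $\mathcal L$. By uniqueness, $f(\varepsilon D)u=f(\sqrt{\mathcal L})u$. This proves (6.6).

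**4. Summation.** Consider the sequence
$$\theta_f(\varepsilon)=\big(\operatorname{tr}\chi_\nu(f(\varepsilon D')-f(\varepsilon D))\big)_\nu.$$
By 6.2, (6.5) and (6.6), there are $\gamma_l(f)\in\ell^1$ of norm at most $C\mathcal Np(f)$ such that, for $\varepsilon\le\varepsilon_0$,
$$\Big\|\varepsilon^n\theta_f(\varepsilon)-\sum_{l<2s}\gamma_l(f)\varepsilon^l\Big\|_{\ell^1}\le C\mathcal Np(f)\,\varepsilon^{2s}(1+\varepsilon)^2.\tag{6.7}$$
After enlarging $p$, this also holds for $\varepsilon\ge\varepsilon_0$, by 4.1 or 5.1 and the inequality $\sum_\nu|\operatorname{tr}\chi_\nu T|\le\|T\|_1$.

A dyadic decomposition of the Fourier transform gives $e^{-x^2}=\sum_{i\ge0}f_i(2^ix)$, with $f_i$ as in step 2 and $p(f_i)=O(2^{-im})$ for every $m$. Apply (6.7) with $\varepsilon=2^i\sqrt t$ and sum over $i$. We obtain an $\ell^1$-valued expansion of
$$\big(t^{n/2}\operatorname{tr}\chi_\nu(e^{-tD'^2}-e^{-tD^2})\big)_\nu$$
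in powers of $\sqrt t$, with remainder at most $C\mathcal Nt^s$. For each fixed $\nu$, the classical local heat expansion shows that the odd powers vanish. Summing over $\nu$ finishes the proof. $\Box$

## 7. Relative $\zeta$-functions, determinants and torsion

Following [10], put $\zeta=\zeta_1+\zeta_2$, where
$$\zeta_1(z)=\frac1{\Gamma(z)}\int_0^1t^{z-1}\Theta(t)\,dt,\qquad\zeta_2(z)=\frac1{\Gamma(z)}\int_1^\infty t^{z-1}\Theta(t)\,dt.$$

**Theorem 7.1.** *Under the hypotheses of 6.1, $\zeta_1$ continues meromorphically to $\operatorname{Re}z>n/2-s$ and is holomorphic at $0$. If $\inf\sigma_e(D^2)>0$, the same holds for $\zeta$, and $\det(D'^2,D^2)=e^{-\zeta'(0)}$ is defined.*

**Proof.** The first claim follows from 6.1. The essential spectra of $D^2$ and $D'^2$ agree, since the heat operators differ by a compact operator. Under the gap assumption, choose a cutoff $\varphi$ equal to $1$ near $0$ and vanishing on the nonzero spectra of $D$ and $D'$. Apply 4.1 or 5.1 to $(1-\varphi(x))e^{-tx^2}$. This gives
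$$\Theta(t)=\dim\ker D'-\dim\ker D+O(e^{-ct}),$$
so $\zeta_2$ extends to an entire function. $\Box$

In case (H), let $\zeta^q$ be the function formed with $\Theta_q$. The reduced $L^2$-cohomology $\ker d/\overline{\operatorname{ran}d}$ is the same space for $g$ and $g'$, possibly of infinite dimension. Its two quotient scalar products are related in degree $q$ by $(\cdot,\cdot)'=(G^q\cdot,\cdot)$.

**Theorem 7.2.** *In case (H), assume the hypotheses of 6.1, and nothing about the spectrum.*

**a.** *We have*
$$\int_1^\infty|\Theta_q(t)|\,\frac{dt}t\le C[g'-g].$$
*Hence $\zeta^q$ is meromorphic for $n/2-s<\operatorname{Re}z<0$ and has a derivative from the left at $0$. This defines*
$$\det(\Delta_q',\Delta_q)=e^{-(\zeta^q)'(0)},\qquad\log\tau(g',g)=\frac12\sum_q(-1)^qq\,(\zeta^q)'(0).$$

**b.** *Each $G^q-1$ is of trace class, and*
$$\log\tau(g',g)=\frac12\sum_q(-1)^q\log\det G^q.$$
*In particular $\tau(g',g)=1$ if $g$ has no nonzero $L^2$-harmonic forms.*

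For closed manifolds, b is the variation formula of Ray and Singer [20], whose computation we follow. For von Neumann traces, a different relative torsion that needs no spectral assumption is studied in [6].

Put $g_u=g+u(g'-g)$ for $0\le u\le1$, and $\alpha_u=A_u^{-1}\partial_uA_u$. The endomorphism $\alpha_u$ is $g_u$-self-adjoint and $|\alpha_u|\le Cw$. By 3.1 and 5.1,
$$\|w\langle D_u\rangle^{-2n-3}\|_1\le C[w].\tag{7.1}$$
So 5.2 applies to every pair $g_u,g_v$. For Schwartz functions $f$ it gives
$$\|f(D_v)-f(D_u)\|_1\le C_f|v-u|.\tag{7.2}$$

**Lemma 7.3.** *Let $\operatorname{tr}_q$ denote the trace on $q$-forms, and put*
$$x_q=\operatorname{tr}_q(\alpha_ud\delta_ue^{-t\Delta_u}),\qquad y_q=\operatorname{tr}_q(\alpha_u\delta_ud\,e^{-t\Delta_u}).$$
*Then*
$$\Theta_q(t)=-t\int_0^1(x_q+x_{q+1}-y_q-y_{q-1})\,du.$$

**Proof.** Put $E_u=e^{-t\Delta_u/3}$. By (7.2) and cyclicity of the trace,
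$$\operatorname{tr}_q(E_v^3-E_u^3)=3\operatorname{tr}_q\big(E_v(E_v-E_u)E_u\big)+O(|v-u|^2).$$
With $\beta=1-A_v^{-1}A_u$ we have $\delta_v(1-\beta)=(1-\beta)\delta_u$. Differentiating $e^{-a\Delta_v}e^{-(t-a)\Delta_u}$ in $a$ therefore gives
$$E_v(E_v-E_u)E_u=-\int_{t/3}^{2t/3}e^{-a\Delta_v}\big(d\delta_v\beta-d\beta\delta_u+\delta_v\beta d-\beta\delta_ud\big)e^{-(t-a)\Delta_u}\,da.$$
Each factor to the left of $\beta$ is understood as its bounded closure. These factors are norm continuous in $v$ by (7.2), since $d$ and $\delta_v$ are the homogeneous components of $D_v$. Moreover $\beta/(v-u)=\alpha_u+O(|v-u|)w$. By (7.1), we may divide by $v-u$ and let $v\to u$ in trace norm. Cyclicity then gives
$$\partial_u\operatorname{tr}_q(E_u^3-E_0^3)=-t(x_q-y_{q-1}+x_{q+1}-y_q).\qquad\Box$$

**Proof of 7.2. a.** The operators $d\delta_u$ and $\delta_ud$ are nonnegative, and $-Cw\le\alpha_u\le Cw$. Hence $|x_q|+|y_q|\le C\operatorname{tr}(w\Delta_ue^{-t\Delta_u})$. By 7.3 and (7.1),
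$$\int_1^\infty|\Theta_q|\frac{dt}t\le C\int_0^1\!\int_1^\infty\operatorname{tr}(w\Delta_ue^{-t\Delta_u})\,dt\,du\le C\int_0^1\operatorname{tr}(we^{-\Delta_u})\,du\le C[w].$$
Since $1/\Gamma(z)=z+O(z^2)$, the left derivative of the large time part at $0$ is $\int_1^\infty\Theta_q\,dt/t$. The small time part is covered by 6.1.

**b.** Put
$$\Psi(t)=\int_0^1\sum_q(-1)^q\operatorname{tr}_q(\alpha_ue^{-t\Delta_u})\,du.$$
Lemma 7.3 gives $\sum(-1)^qq\,\Theta_q(t)=t\Psi'(t)$. Let $Z(z)$ be the continuation of $\int_0^1t^z\Psi'(t)\,dt$ provided by 6.1. We claim that
$$Z\text{ is holomorphic at }0\quad\text{and}\quad Z(0)=\Psi(1).\tag{7.3}$$

First let $g'-g$ have compact support. Then $\Psi$ has a local expansion in the powers $t^{l-n/2}$, and this expansion has no constant term. For odd $n$ that is clear. For even $n$, the local Hodge star $*_u$ commutes with $\Delta_u$, preserves the parity of the degree, and anticommutes with $\alpha_u=*_u^{-1}\partial_u*_u$. So all coefficients vanish. Now (7.3) follows from
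$$Z(z)=\Psi(1)-z\int_0^1t^{z-1}\Psi(t)\,dt.$$

In general, put $\chi^j=\sum_{\nu\le j}\chi_\nu$ and replace $g'$ by $g^j=g+\chi^j(g'-g)$. Since $\chi^j\to1$ strongly, (7.1) gives $\|(1-\chi^j)w\langle D_u\rangle^{-2n-3}\|_1\to0$ for each $u$. Also $|g^j_u-g_u|+|\alpha_u^j-\alpha_u|\le C(1-\chi^j)w$. By 5.2 and dominated convergence, $\Theta_q^j(t)\to\Theta_q(t)$ and $\Psi^j(1)\to\Psi(1)$.

The bounds of 6.1 are uniform in $j$. By uniqueness of expansions, the coefficients $a_l^j$ converge to $a_l$. Hence $Z^j\to Z$ uniformly on a small circle about $0$, which proves (7.3). Consequently
$$2\log\tau(g',g)=\Psi(1)+\int_1^\infty\Psi'(t)\,dt=\int_0^1\sum_q(-1)^q\operatorname{tr}_q(\alpha_uH_u)\,du,\tag{7.4}$$
where $H_u$ is the $g_u$-orthogonal projection onto $\ker\Delta_u$.

Identify reduced cohomology with $\ker\Delta$, and let $\Pi_e$ be the $g$-orthogonal projection onto $\overline{\operatorname{ran}d}$. The $g_u$-harmonic representative is given by the isomorphism
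$$I_u=1-(\Pi_eA_u\Pi_e)^{-1}\Pi_eA_u:\ker\Delta\to\ker\Delta_u.$$
It is norm smooth in $u$. Its derivative has range in $\overline{\operatorname{ran}d}$, which is $g_u$-orthogonal to $\ker\Delta_u$. With the $g_u$-product on the target, $G_u=I_u^*I_u$ therefore satisfies
$$\partial_uG_u=I_u^*H_u\alpha_uI_u.$$
This is continuous in trace norm, because $\alpha_uI_u=\alpha_ue^{-\Delta_u}I_u$. Thus $G_u-1$ is of trace class and $\partial_u\log\det G_u^q=\operatorname{tr}_q(\alpha_uH_u)$. Inserting this in (7.4) proves b. $\Box$

Finally we show that the two remaining restrictions are needed.

**Proposition 7.4.** *On Euclidean $\mathbf R^n$, $n\ge2$, there is a smooth metric $g'$, quasi-isometric to $g$, with $[g'-g]+\|g'-g\|_{H^{n/2}}<\infty$, such that the function $\zeta_1$ of the scalar Laplacians has no meromorphic continuation to $0$.*

**Proof.** Take $0\le\varphi\le1$ smooth, nonzero and supported in the unit ball. Let $\theta_j$ be the scalar relative heat trace of $(1+2^{-j}\varphi)g$. By 6.1,
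$$\theta_j(t)=\sum_{l\le n/2}a_{jl}t^{l-n/2}+\rho_j(t),\qquad|a_{jl}|\le C2^{-j},\qquad|\rho_j(t)|\le C2^{-j}t^{1/2}\quad(t\le1).$$
By scaling and 5.1, $|\theta_j(t)|\le C2^{-j}t^{-n/4}$ for $t\ge1$. In particular $|\rho_j|\le C2^{-j}$ for all $t$. Put
$$m_j(z)=z\int_0^\infty t^{z-1}\theta_j(t)\,dt,$$
with the part over $(0,1)$ continued analytically. Then $m_j$ is holomorphic and $O(2^{-j})$ on $|z|\le1/4$.

For large $j$ we have $m_j\not\equiv0$. Otherwise uniqueness of the Mellin transform would give $\rho_j=0$, so all heat coefficients with $l>n/2$ would vanish. But by [5], for $l\ge3$ the $l$-th coefficient is a nonzero multiple of
$$\int(l^2-l-1)|\nabla^{l-2}\mathrm{scal}|^2+2|\nabla^{l-2}\mathrm{Ric}|^2,$$
up to terms at least cubic in the curvature and its derivatives. It is therefore of exact order $4^{-j}$. We discard the finitely many other $j$.

For radii $0<r_j\le1$, put
$$g'=\Big(1+\sum_j2^{-j}\varphi\big((x-10je_1)/r_j\big)\Big)g.$$
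The asserted norms are finite for any choice of the $r_j$. If $\operatorname{supp}\hat f\subset[-1,1]$, the relative trace of $f$ is additive over the bumps, by finite propagation speed. The Gaussian $e^{-tx^2}$ differs from such a function by $O(t^\infty)$ in every Schwartz seminorm. So 5.1 gives
$$\Theta_0(t)=\sum_j\theta_j(t/r_j^2)+O(t^\infty).$$
Thus $\zeta_1$ is meromorphic for $\operatorname{Re}z>0$. For small $z$ in this half plane, $z\Gamma(z)\zeta_1(z)$ differs from
$$S(z)=\sum_jr_j^{2z}m_j(z)$$
by a function holomorphic near $0$. Since $S$ is bounded there, a meromorphic continuation would make $S$ holomorphic at $0$.

Let $k_j-1$ be the order of vanishing of $m_j$ at $0$. The $k_j$-th derivative of $r^{2z}m_j(z)$ at $0$ is unbounded as $r\to0$. Choose $r_j$, and then $z_j\in(0,1/j)$, inductively so that:

* the $k_j$-th derivative of the $j$-th partial sum at $z_j$ has modulus greater than $k_j!\,j^{k_j+1}+1$;
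* for each $i<j$, the $k_i$-th derivative of the $j$-th summand at $z_i$ has modulus at most $2^{-j}$.

Then $|S^{(k_j)}(z_j)|\ge k_j!\,j^{k_j+1}$ for all $j$. This contradicts Cauchy's estimates near $0$. $\Box$

**Proposition 7.5.** *There are a Clifford bundle of bounded geometry over $\mathbf R^2\times S^1$ and a compactly supported change of its connection for which $\Theta(t)\to-\infty$ as $t\to\infty$. In particular $\zeta_2(z)$ has no finite limit as $z\uparrow0$.*

**Proof.** Let $D_0$ be the Dirac operator of $\mathbf R^2$ with constant magnetic field $1$. It anticommutes with the Pauli matrix $\sigma_3$. The spectrum of $D_0^2$ consists of the Landau levels $0,2,4,\dots$, and its kernel is an infinite-dimensional space of real analytic sections. Put $D=D_0-i\sigma_3\partial_\theta$, $\theta\in\mathbf R/2\pi\mathbf Z$.

Choose $0\ne m\in C_c^\infty(\mathbf R^2)$ with $0\le m\le1/4$. The connection $\nabla'=\nabla+im\,d\theta$ gives $D'=D+m\sigma_3$. Neither $D$ nor $D'$ has spectrum in $1/4<|x|<3/4$. Let $P,P'$ be their spectral projections for $[-1/4,1/4]$. By 4.1, $P'-P$ is of trace class, so $P'$ has infinite rank.

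On the other hand, $\ker D'=0$. Indeed, if $D'u=0$ and $u$ lies in the $l$-th Fourier mode, then
$$0=\operatorname{Re}(D'u,\sigma_3u)=\int(l+m)|u|^2.$$
For $l\ne0$ this gives $u=0$. For $l=0$ it gives $mu=0$, hence $D_0u=0$, and then $u=0$ by analyticity.

By 4.1, the spectrum in $|x|\ge3/4$ contributes $O(1)$ to $\Theta(t)$ as $t\to\infty$. Therefore
$$\Theta(t)=\operatorname{tr}(P'-P)-\operatorname{tr}\big(P'(1-e^{-tD'^2})\big)+O(1).$$
By monotone convergence, the second trace tends to $\operatorname{rank}P'=\infty$. $\Box$

## References

[1] C. L. Aldana, *Asymptotics of relative heat traces and determinants on open surfaces of finite area*, arXiv:1001.2033.

[2] A. Axelsson, S. Keith, A. McIntosh, *Quadratic estimates and functional calculi of perturbed Dirac operators*, Invent. Math. 163 (2006).

[3] R. Baumgarth, *Scattering theory for the Hodge Laplacian*, arXiv:2007.06447.

[4] S. Boldt, B. Güneysu, *Scattering theory and spectral stability under a Ricci flow for Dirac operators*, arXiv:2003.10204.

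[5] T. Branson, P. Gilkey, B. Ørsted, *Leading terms in the heat invariants*, Proc. Amer. Math. Soc. 109 (1990).

[6] D. Burghelea, L. Friedlander, T. Kappeler, *Relative torsion*, arXiv:math/9909186.

[7] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

[8] P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973).

[9] J. Eichhorn, *The boundedness of connection coefficients and their derivatives*, Math. Nachr. 152 (1991).

[10] J. Eichhorn, *Zeta functions, determinants and torsion for open manifolds*, arXiv:dg-ga/9707007.

[11] J. Eichhorn, *Relative zeta functions, determinants, torsion, index theorems and invariants for open manifolds*, arXiv:math/0111301. See also *Relative Index Theory, Determinants and Torsion for Open Manifolds*, World Scientific, 2009.

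[12] B. Güneysu, A. Thalmaier, *Scattering theory without injectivity radius assumptions and spectral stability for the Ricci flow*, arXiv:1709.01612.

[13] R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982).

[14] H. Hess, R. Schrader, D. Uhlenbrock, *Domination of semigroups and generalization of Kato's inequality*, Duke Math. J. 44 (1977).

[15] J. Jost, H. Karcher, *Geometrische Methoden zur Gewinnung von a-priori-Schranken für harmonische Abbildungen*, Manuscripta Math. 40 (1982).

[16] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[17] W. Müller, *Relative zeta functions, relative determinants and scattering theory*, Comm. Math. Phys. 192 (1998).

[18] W. Müller, G. Salomonsen, *Scattering theory for the Laplacian on manifolds with bounded curvature*, arXiv:math/0701298.

[19] M. Park, J. Pfeffer, S. Sheffield, *Brownian loops on non-smooth surfaces and the Polyakov–Alvarez formula*, arXiv:2302.02358.

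[20] D. Ray, I. Singer, *R-torsion and the Laplacian on Riemannian manifolds*, Adv. Math. 7 (1971).

[21] M. Reed, B. Simon, *Methods of Modern Mathematical Physics III*, Academic Press, 1979.

[22] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.

[23] H. Smith, M. Zworski, *Heat traces and existence of scattering resonances for bounded potentials*, Ann. Inst. Fourier 66 (2016).

[24] K. Uhlenbeck, *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982).
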